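\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Stable oscillator states trapped by a Turing pattern near the
Hopf-Turing instability boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupled Ginzburg-Landau equations of a supercritical Hopf-Turing point are
shown to have exact localized oscillations, whose profiles approach harmonic
oscillator states of any prescribed order. No external potential is used. The
trap is a dip in the amplitude of Eckhaus-stable rolls. The dip alone is
unstable, but the oscillation it traps can stabilize it. We prove that the
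ground state is nonlinearly asymptotically stable on the whole line for an open
set of coefficients, and we find the sharp threshold in the limit of small
amplitude and fast Hopf relaxation. In that limit all higher orders are
unstable, although the first odd state can be stable within its symmetry class.\\
PACS number(s): 05.45.Yv, 47.54.-r, 82.40.Ck
\end{abstract}

Localized oscillations in a stationary background occur in many chemical and
hydrodynamic systems, and several mechanisms are known to hold them together
[1,2]. Near a Hopf-Turing point the usual one is the pinning of fronts between
coexisting states, which has been studied numerically and by formal asymptotics
[3-5]. Localization without bistability is less well understood. Sakaguchi found
an exact localized oscillation, stable in simulations, in equations that couple
a secondary Hopf mode to the phase of a cellular pattern [6]. Bhattacharyay
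proposed that the Hopf-Turing amplitude equations themselves carry localized
oscillations shaped like the even and odd states of a harmonic oscillator, with
the order controlled by the Turing wave number [7]. That proposal rests on a
truncated linear calculation, and it leaves open whether such solutions exist
and whether they are stable. Oscillator modes of a Ginzburg-Landau equation have
since been obtained with an imposed parabolic trap [8]. In conservative systems,
a dark soliton is known to trap ground and excited states of a second field [9].
It is also known that slow diffusion or feedback can stabilize a Ginzburg-Landau
pulse [10,11], and that a fast inhibitor can do so in reaction-diffusion systems
[12].

Here we construct the oscillator states as solutions of the full nonlinear
amplitude equations and determine their stability near onset. We take the idea
of trapping from [9] and that of fast negative feedback from [12]. The trap is
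the amplitude dip of Langer and Ambegaokar [13], which is the saddle that rolls
must cross to make a phase slip [14]. When the dip deepens, the trapped
oscillation grows and pushes the Turing amplitude back up. We find exactly how
strong this feedback must be, and we prove nonlinear stability although the
phase diffusion of the rolls leaves no spectral gap. To our knowledge this is
the first proof of a stable localized oscillation in these equations. It needs
neither pinning, nor a subcritical nonlinearity, nor a diffusion coefficient of
negative real part.

The Turing and Hopf amplitudes obey
\begin{equation}\label{orig}
\begin{aligned}
T_t&=\epsilon a_tT+b_tT_{xx}-c_t|T|^2T-d_t|H|^2T,\\
H_t&=\epsilon a_hH+b_hH_{xx}-c_h|H|^2H-d_h|T|^2H,
\end{aligned}
\end{equation}
with real Turing coefficients and complex Hopf coefficients. We assume that
$\epsilon a_t$, $b_t$, $c_t$ and the real parts of $b_h$, $c_h$, $d_h$ are
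positive, and that $d_t<0$. Thus the rolls damp the oscillation and the
oscillation feeds the rolls. Rescaling gives
\begin{equation}\label{sys}
\begin{aligned}
T_t&=T_{xx}+(1-|T|^2+|H|^2)T,\\
H_t&=\Lambda\left[bH_{xx}+(a-c|H|^2-d|T|^2)H\right],
\end{aligned}
\end{equation}
where $\Lambda(a,b,c,d)=(a_h/a_t,\,b_h/b_t,\,c_h/|d_t|,\,d_h/c_t)$. The factor
$\Lambda>0$ is displayed so that we can vary the speed of the Hopf mode. A suffix
$r$ denotes a real part. The rolls $T=\sqrt{1-q^2}\,e^{iqx}$, $H=0$ are stable
when $q^2<1/3$ and $a_r<d_r(1-q^2)$. Throughout,
$\ip uv=\re\int\bar uv\,dx$, the corresponding norm is $\|\cdot\|$, and
$\|\cdot\|_k$ is the norm of the Sobolev space $W^k=W^{k,2}(\mathbb R)$.

In [7] a state of constant moduli is perturbed by a Gaussian of width $\ell$, and
a term $x^2/\ell^4$ is dropped. At $x\sim\ell$ this term is as large as those
retained. In fact, once the phases are removed, the linearization about such a
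state has constant coefficients and hence no square integrable eigenfunction. A
real trap is therefore needed. Fix $0<q^2<1/3$ and put
\[
2\gamma^2=1-3q^2,\qquad J=q(1-q^2).
\]
For $H=0$, Eq.~(\ref{sys}) has the steady solution $T=R_0e^{i\theta_0}$ given by
[13]
\begin{equation}\label{dip}
R_0^2=1-q^2-2\gamma^2\sech^2\gamma x,\qquad \theta_0'=J/R_0^2,
\end{equation}
whose modulus solves $R''+R-R^3-J^2/R^3=0$. The operator
\[
A_0=-\p_x^2+3R_0^2-1-3J^2/R_0^4
\]
has essential spectrum $[4\gamma^2,\infty)$ and annihilates $R_0'$, which has one
zero. By Sturm's theorem, $A_0$ is nonnegative on odd functions, with kernel
spanned by $R_0'$. On even functions it is invertible and has exactly one
negative eigenvalue.

The Hopf mode sees the dip as a P\"oschl-Teller well. Define $s$ by
\[
s(s+1)=2d/b,\qquad \re s>-1/2 .
\]
The operator $\p_x^2+s(s+1)\gamma^2\sech^2\gamma x$ has essential spectrum
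$(-\infty,0]$ and eigenvalues $\gamma^2(s-n)^2$, $0\le n<\re s$. The
eigenfunctions are
\begin{equation}\label{fn}
f_n\propto\sech^{s-n}(\gamma x)\,P_n^{(s-n,s-n)}(\tanh\gamma x),
\end{equation}
where $P_n$ is a Jacobi polynomial [15]. This holds for complex $s$ as well.
Indeed, for $\re\lambda>0$ the Wronskian of the solutions decaying like
$e^{-\lambda\gamma|x|}$ at the two ends is a nonzero multiple of
$1/[\Gamma(\lambda-s)\Gamma(\lambda+s+1)]$. Its zeros are simple, so the
eigenvalues are algebraically simple and we may normalize $\int f_n^2=1$. The
operator $M_0=b\p_x^2+\alpha_n-dR_0^2$ annihilates $f_n$ when
\begin{equation}\label{alpha}
\alpha_n=d(1-q^2)-b\gamma^2(s-n)^2
=2q^2d+b\gamma^2\left[(2n+1)s-n^2\right].
\end{equation}
Order $n$ therefore grows in the dip precisely when $a_r>\re\alpha_n$. This is
the exact counterpart of the relation between order and wave number sought in
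[7].

Put $\Phi(m)=\re[b(s-m)^2]$. The rolls are stable at the onset of order $n$ if
\begin{equation}\label{adm}
0\le n<\re s,\qquad \Phi(n)>0,
\end{equation}
and we assume this from now on. For $d/b>0$ it just says $n<s$. The eigenvalue of
$M_0$ belonging to $f_m$ has real part $\gamma^2[\Phi(m)-\Phi(n)]$. Since $\Phi$
is convex and $\Phi(\re s)\le0$, this is positive for $m<n$ and negative for
$m>n$. The essential spectrum of $M_0$ lies in $\re z\le-\gamma^2\Phi(n)<0$.

Two numbers govern the nonlinear problem. With $w=R_0|f_n|^2$ and
$\tilde w=R_0\re(df_n^2)$, they are
\begin{equation}\label{CG}
C_n=\re\Big(c\int f_n^2|f_n|^2\Big),\qquad G_n=-2\ip{\tilde w}{A_0^{-1}w},
\end{equation}
where the inverse is taken on even functions. The first measures the
self-saturation of the oscillation, and the second the feedback through the dip.
We shall prove the following three statements.

\medskip
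\noindent(A) \emph{For all small $\delta>0$ and all $\Lambda>0$,
Eq.~(\ref{sys}) has a solution}
\begin{equation}\label{sol}
T_*=R(x)e^{i\theta(x)},\quad \theta'=J/R^2,\qquad
H_*=\sqrt\delta\,f(x)e^{i\Lambda\omega t},
\end{equation}
\emph{with $\im a$ arbitrary and}
\begin{equation}\label{branch}
a_r=\re\alpha_n-(G_n-C_n)\delta+O(\delta^2).
\end{equation}
\emph{Here $R$ is even, $f$ has parity $(-1)^n$, and
$(R,f)=(R_0,f_n)+O(\delta)$ in $W^2$. As $|x|\to\infty$ the solution approaches
stable rolls exponentially. If $d/b>0$ and $\ell=1/(\gamma\sqrt s)$, then as
$s\to\infty$}
\begin{equation}\label{herm}
\ell^{1/2}f_n(\ell y)\to\psi_n(y)=(2^nn!\sqrt\pi)^{-1/2}H_n(y)e^{-y^2/2}
\end{equation}
\emph{uniformly, where $H_n$ is the Hermite polynomial.}

\medskip
\noindent In (B) and (C) we fix $q,b,c,d$, then take $\delta$ small, and then
take $\Lambda\ge\Lambda_0(\delta)$.

\medskip
\noindent(B) \emph{Let $d/b>0$, $n=0$ and $G_0>C_0$. Every solution that starts
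sufficiently close to $(T_*,H_*)$ in $W^1$ is global and stays close to its
translates and phase rotations. Moreover, there are a constant $\xi_\infty$ and a
function $\chi(t)$, with $\dot\chi\to0$, such that as $t\to\infty$}
\begin{equation}\label{conv}
\sup_x\big|T-e^{iq\xi_\infty}T_*(x-\xi_\infty)\big|
+\big\|H-e^{i\chi}H_*(\cdot-\xi_\infty,t)\big\|_1\to0 .
\end{equation}
\emph{If $n=1$ and $G_1>C_1$, the same is true, with $\xi_\infty=0$, for data
satisfying $T(-x)=\overline{T(x)}$ and $H(-x)=-H(x)$, where we take
$\theta(0)=0$. Both conclusions extend to an open set of complex coefficients.}

\medskip
\noindent(C) \emph{If $d/b>0$, $n\le1$ and $G_n<C_n$, the linearization about
(\ref{sol}) has an eigenvalue with positive real part, whose eigenfunction has
the symmetry of the solution. If $n\ge1$, it has an eigenvalue with positive real
part for all coefficients satisfying (\ref{adm}).}
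\medskip

Let us first construct the solutions. Inserting (\ref{sol}) and writing
$\alpha=a-i\omega$, we obtain
\begin{equation}\label{prof}
\begin{aligned}
&R''+R-R^3-J^2/R^3+\delta|f|^2R=0,\\
&bf''+(\alpha-\delta c|f|^2-dR^2)f=0,\qquad {\textstyle\int} f^2=1 .
\end{aligned}
\end{equation}
The unknowns are $\alpha\in\mathbb C$ and $R-R_0,f\in W^2$ with the stated
parities. At $\delta=0$ there is the solution $(R_0,f_n,\alpha_n)$, where the
derivative of (\ref{prof}) is
\[
(r,h,\alpha')\mapsto
\big(-A_0r,\;M_0h+\alpha'f_n-2dR_0f_nr,\;2{\textstyle\int}f_nh\big).
\]
This map is invertible, because $A_0$ is invertible on even functions and $0$ is
an isolated, algebraically simple eigenvalue of $M_0$. The implicit function
theorem gives a smooth branch, on which $R=R_0+\delta A_0^{-1}w+O(\delta^2)$.
Multiplying the second equation by $f_n$ and integrating gives
\[
\alpha=\alpha_n+\delta\Big(c\int f_n^2|f_n|^2
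+2d\int R_0f_n^2A_0^{-1}w\Big)+O(\delta^2).
\]
The real part is (\ref{branch}), and the imaginary part fixes $\omega$. The limit
$(\sqrt{1-q^2},0)$ is a hyperbolic equilibrium of the differential equations
(\ref{prof}), so it is approached exponentially, uniformly in small $\delta$.

For real $s\to\infty$ we have $\sech^{s-n}(y/\sqrt s)\to e^{-y^2/2}$ and
\[
s^{-n/2}P_n^{(s-n,s-n)}\big(\tanh(y/\sqrt s)\big)\to H_n(y)/(2^nn!)
\]
locally uniformly. The last left-hand side is $O((1+|y|)^n)$, and $\ln\cosh z$ is
at least a constant times $\min(z^2,|z|)$. The product is therefore
$O(e^{-|y|})$, uniformly in large $s$. This gives (\ref{herm}) and proves (A).

We now perturb the solution. Eq.~(\ref{sys}) is semilinear and parabolic, so
$W^1$ perturbations give local solutions that are smooth for $t>0$ [16]. Since
$R$ is bounded away from zero, we may use amplitude and phase variables, as is
customary for rolls [17]. With $y=x-\xi(t)$ write
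\[
T=(R+r)\,e^{i(\theta+q\xi+\phi)},\qquad
H=\sqrt\delta\,(f+h)\,e^{i(\Lambda\omega t+\chi)},
\]
where $R,\theta,f$ are evaluated at $y$, and $u=(r,\phi,h)\in W^1$. We fix
$\chi(t)$ by requiring $h\in Y=\{h:\im\int fh=0\}$, and we shall fix $\xi(t)$
below. Let $\Pi h=h-if\im\int fh$ be the projection onto $Y$, and put
\[
p=2J/R^3,\qquad j=R^2(\phi_y+pr),\qquad \mu=J-qR^2 .
\]
Here $j$ is the linear perturbation of the current $\im(\bar TT_x)$, and $\mu$
decays exponentially. The perturbation satisfies
\begin{align}
r_t&=-Ar-pj+Bh+\dot\xi R'+\cN_1,\label{req}\\
R^2\phi_t&=j_y+\dot\xi\mu+\cN_2,\label{peq}\\
h_t&=\Lambda(Dh-Qr)+\dot\xi f'+\cN_3,\label{heq}
\end{align}
where
\begin{gather*}
A=-\p_y^2+3R^2-1-3J^2/R^4-\delta|f|^2,\\
Bh=2\delta R\re(\bar fh),\qquad Qr=\Pi(2dRfr),\\
Dh=Mh-2\delta\,\Pi\big(cf\re(\bar fh)\big),\qquad
M=b\p_y^2+\alpha-\delta c|f|^2-dR^2 .
\end{gather*}
The remainders $\cN_i$ are at least quadratic in
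$r,r_y,\phi_y,h,h_y,\dot\xi,\dot\chi$. They do not contain $\phi$ itself.

Consider first the Hopf part. We have $Y=\mathbb Rf\oplus Y_1$, where
$Y_1=\{h:\int fh=0\}$. The operator $M$ annihilates $f$ and leaves $Y_1$
invariant. In this splitting
\[
D=\begin{pmatrix}-2\delta C_n+O(\delta^2)&O(\delta)\\
O(\delta)&M|_{Y_1}+O(\delta)\end{pmatrix},
\]
and $M|_{Y_1}$ has a uniformly bounded inverse. Hence $D$ has one eigenvalue
$-2\delta C_n+O(\delta^2)$, and the rest of its spectrum is close to the nonzero
spectrum of $M_0$ and its conjugate. For $d/b>0$ the function $f_n$ is real and
$C_n>0$. By the discussion after (\ref{adm}), the analytic semigroup $e^{tD}$
then decays exponentially if $n=0$. For $n=1$ it does so on odd functions, since
the only growing mode $f_0$ is even. Block inversion gives
\begin{equation}\label{Dinv}
D^{-1}v=-\frac{f}{2\delta C_n}\re\int fv+O(\|v\|).
\end{equation}
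The quasi-steady response of the oscillation to $r$ is $Kr$, with $K=D^{-1}Q$. We
measure the lag behind this response by $k=h-Kr$.

In the Turing part we then have $-Ar+Bh=-\cA r+Bk$, where $\cA=A-BK$. By
(\ref{Dinv}),
\begin{equation}\label{Aeff}
\cA=\cA_0+O(\delta),\qquad \cA_0=A_0+\frac2{C_n}\,w\ip{\tilde w}{\cdot\,},
\end{equation}
the error being a bounded operator on $L^2$. Both operators preserve parity, and
$\cA_0=A_0$ on odd functions. For $d/b>0$ we have $\tilde w=d_rw$. Put
$g=2d_r/C_n$, $v=A_0^{-1}w$ and $I=\ip wv$, so that $gI=-G_n/C_n$.

Suppose $G_n>C_n$. Then $\ip{A_0v}v=I<0$. Any even $r$ can be written as
$r=\tau v+r_1$ with $\ip w{r_1}=\ip{A_0v}{r_1}=0$, and then
\begin{equation}\label{split}
\ip{\cA_0r}r=\tau^2I(1+gI)+\ip{A_0r_1}{r_1}.
\end{equation}
The coefficient of $\tau^2$ is positive. The last term is positive for
$r_1\ne0$, because $A_0$ has only one negative direction and no even kernel. As
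the essential spectrum starts at $4\gamma^2$, the operator $\cA_0$ is coercive on
even functions. Suppose instead that $G_n<C_n$. The operator
$A_0+g'w\ip w{\cdot\,}$ has an even kernel only when $1+g'I=0$, which does not
happen for $0\le g'\le g$. So in this case $\cA_0$ keeps the negative eigenvalue
of $A_0$.

We now prove (B) for $n=0$, beginning with the drift of the structure. Below,
$o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in
$\Lambda$. Constants $N_\delta,\kappa_\delta>0$ may depend on $\delta$ but not on
$\Lambda$, and $\kappa>0$ depends on neither. Differentiating (\ref{prof}) shows
that $KR'=f'$ and $\cA R'=0$. By (\ref{Aeff}) the adjoint $\cA^*$ has an odd null
vector $\zeta$ with
\[
\ip\zeta{R'}=1,\qquad \zeta\to R_0'/\beta_0\ \ (\delta\to0),\qquad
\beta_0=\|R_0'\|^2 .
\]
In the equation $A\zeta=K^*B^*\zeta$ the right side carries the exponentially
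decaying factor $f$ of $Q^*$. It is bounded uniformly in $\delta$ by
(\ref{Dinv}), and the potential of $A$ tends to $4\gamma^2>0$. Hence $\zeta$ is
exponentially localized uniformly in $\delta$, and it converges in $L^2$ with any
polynomial weight.

We fix $\xi$ by the condition $\ip\zeta r=0$. For small perturbations, the
implicit function theorem shows that our two conditions determine $\xi$ and
$\chi$. The properties of $\cA_0$ then give
\begin{equation}\label{coer}
\ip{\cA r}r\ge\kappa\|r\|_1^2 .
\end{equation}
Introduce
\[
\cE=\|r\|_1^2+\|\phi_y\|^2+\|h\|_1^2,\qquad \cD=\cE+\|u_{yy}\|^2 .
\]
While $\|u\|_1$ is small, differentiating the two conditions gives
$|\dot\xi|+|\dot\chi|=O(\cE^{1/2})$. The embedding $W^1\subset L^\infty$ then
gives
\begin{equation}\label{non}
\|\cN_i\|=O(\cE^{1/2}\cD^{1/2})=O(\cD).
\end{equation}
The constants in these bounds, and in all nonlinear remainders below, may depend
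on $\delta$ and $\Lambda$. Pairing (\ref{req}) with $\zeta$, we find
\begin{equation}\label{xi}
\dot\xi=\ip{p\zeta}j-\ip\zeta{Bk}+O(\cD).
\end{equation}

The difficulty is the term $\dot\xi\mu$ in (\ref{peq}). In an energy estimate it
produces $\dot\xi\ip\mu\phi$, which the dissipation $\cD$ does not control. We
remove it by showing that $\dot\xi$ is a total derivative up to $O(\cD)$. Let
$\sigma(y)=\int_y^\infty p\zeta$. This function is even and decays exponentially,
because $p\zeta$ is odd. We have $\ip{p\zeta}j=\ip\sigma{j_y}$. In (\ref{xi}) we
now eliminate $j_y$ by (\ref{peq}), and $k$ by (\ref{heq}), which reads
$\Lambda Dk=h_t-\dot\xi f'-\cN_3$. The result is
\begin{equation}\label{Z}
\nu\dot\xi=\dot Z+O(\cD),
\end{equation}
where
\[
Z=\ip{R^2\sigma}\phi-\Lambda^{-1}\ip\zeta{BD^{-1}h},\qquad
\nu=1+\ip\sigma\mu-\Lambda^{-1}\ip\zeta{BD^{-1}f'} .
\]
At $\delta=0$ we have $p\zeta=-(J/R_0^2)'/\beta_0$, so that
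$R_0^2\sigma=\mu_0/\beta_0$ with $\mu_0=J-qR_0^2=2q\gamma^2\sech^2\gamma y$. Since
$\int\mu_0\neq0$, we can define $\beta=\int\mu\big/\int R^2\sigma$, and
$\beta\to\beta_0$. The function $\mu-\beta R^2\sigma$ has integral zero and tends
to zero in the weighted norms. Integrating by parts, we obtain
\begin{equation}\label{small}
|\ip{\mu-\beta R^2\sigma}\phi|\le o(1)\|\phi_y\|,\qquad
\|R'-\beta\zeta\|=o(1).
\end{equation}

We can now build a Lyapunov function. On $Y$ introduce
\[
\|k\|_*^2=\int_0^\infty\|e^{tD}k\|^2dt+\eta\|k\|^2 .
\]
This is a Hilbert norm equivalent to $\|k\|$. For small $\eta>0$ it satisfies
\[
\ip{Dk}k_*=-\tfrac12\|k\|^2+\eta\ip{Dk}k\le-\kappa_\delta\|k\|_1^2,
\]
because $b_r>0$. Let
\begin{equation}\label{V0}
V_0=\tfrac12\Big(\|r\|^2+\|R\phi\|^2-\frac\beta\nu Z^2+\|k\|_*^2\Big).
\end{equation}
As $\Lambda\to\infty$ and then $\delta\to0$,
\[
\frac\beta\nu\|R\sigma\|^2\to
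\frac{\|\mu_0/R_0\|^2}{\beta_0+\|\mu_0/R_0\|^2}<1 .
\]
By the Cauchy-Schwarz inequality, $V_0$ is therefore equivalent to $\|u\|^2$ for
small $\delta$ and large $\Lambda$.

Pair (\ref{req}) with $r$ and (\ref{peq}) with $\phi$. Since $\phi_y=j/R^2-pr$,
the terms $\ip{pj}r$ cancel. Using (\ref{Z}) and $\ip\zeta r=0$, we get
\begin{equation}\label{dV}
\begin{aligned}
\dot V_0={}&-\ip{\cA r}r-\|j/R\|^2+\ip{Bk}r+\ip{k_t}k_*+O(\|u\|\cD)\\
&+\dot\xi\Big[\ip{R'-\beta\zeta}r+\ip{\mu-\beta R^2\sigma}\phi
+\frac\beta\Lambda\ip\zeta{BD^{-1}h}\Big].
\end{aligned}
\end{equation}
By (\ref{xi}) and (\ref{small}), the second line is at most
\[
\big(o(1)+N_\delta/\Lambda\big)\big(\|r\|^2+\|j\|^2+\|k\|^2\big)+O(\|u\|\cD).
\]
Because $KR'=f'$, the drift cancels from the linear part of the equation for $k$:
\[
k_t=\Lambda Dk+K(\cA r+pj-Bk)+\cN_3-K\cN_1 .
\]
The operator $D^{-1}\Pi$ gains two derivatives, so
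$\|K\cA r\|\le N_\delta\|r\|_1$. Hence
\[
\ip{k_t}k_*\le-\Lambda\kappa_\delta\|k\|_1^2
+N_\delta\|k\|\big(\|r\|_1+\|j\|+\|k\|\big)+O(\|u\|\cD).
\]
We combine these bounds with (\ref{coer}) and Young's inequality, choosing first
$\delta$ small and then $\Lambda$ large. This gives
\begin{equation}\label{L2}
\dot V_0\le-\kappa\big(\|r\|_1^2+\|j\|^2+\|k\|_1^2\big)+O(\|u\|\cD),
\end{equation}
and the bracket is equivalent to $\cE$.

Now keep $\delta$ and $\Lambda$ fixed. After (\ref{peq}) is divided by $R^2$, the
system takes the form $u_t=\mathrm{diag}(1,1,\Lambda b)u_{yy}+\cdots$. The omitted
terms have $L^2$ norm $O(\cE^{1/2}+\cE^{1/2}\cD^{1/2})$. Pairing with $-u_{yy}$
gives, for some $\kappa'>0$,
\begin{equation}\label{H1}
\frac d{dt}\|u_y\|^2\le-\kappa'\|u_{yy}\|^2+O(\cE)+O(\cE^{1/2}\cD).
\end{equation}
For small $\eta'>0$ the function $V=V_0+\eta'\|u_y\|^2$ is equivalent to
$\|u\|_1^2$. By (\ref{L2}) and (\ref{H1}) it satisfies $\dot V\le-\kappa''\cD$,
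with $\kappa''>0$, as long as $\|u\|_1$ is small. Small perturbations therefore
stay small, exist for all time, and have $\int_0^\infty\cD\,dt<\infty$. The
equations and (\ref{H1}) also bound $\dot\cE$ from above by a multiple of $\cD$.
Since $\cE$ is integrable, it follows that $\cE\to0$. Hence $\dot\chi\to0$ and
$\|\phi\|_\infty^2\le\|\phi\|\,\|\phi_y\|\to0$. Thus $Z\to0$, and (\ref{Z}) shows
that $\xi$ converges. This proves (\ref{conv}).

For $n=1$ the symmetry stated in (B) is preserved by Eq.~(\ref{sys}). It makes
$r$ even and $\phi,h$ odd. We set $\xi=0$ and omit $Z$ from (\ref{V0}), and the
same proof applies.

The condition $d/b>0$ was used only to obtain $C_n>0$ and the coercivity of
$\cA_0$ on even functions. These properties and (\ref{adm}) persist under small
changes of $q,b,c,d$, and all constants can be chosen locally uniformly. By
(\ref{branch}), $\p a_r/\p\delta\ne0$, while $\im a$ is free. The stable
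solutions therefore occur for an open set of $(a,b,c,d)\in\mathbb C^4$. This
completes the proof of (B).

To prove (C), we drop $\dot\xi$ and the $\cN_i$ from
(\ref{req})-(\ref{heq}) and complexify. With $v=(r,\phi)$ the eigenvalue problem
is
\[
\lambda v=Lv+Bh,\qquad \lambda h=\Lambda(Dh-Qv),
\]
where $B$ and $Q$ involve only the first component of $v$. The operator $L$ is
self-adjoint for the norm $(\|r\|^2+\|R\phi\|^2)^{1/2}$, and its quadratic form is
$-\ip{Ar}r-\|j/R\|^2$. A solution with $\lambda\ne0$ gives an eigenfunction of the
full linearization after a multiple of $if$ is added to $h$. We use the operator
form of Rouch\'e's theorem [18]: an isolated point at which a holomorphic Fredholm
family fails to be invertible persists under holomorphic perturbations that are
uniformly small near it.

If $n\ge1$, then $D$ has an isolated eigenvalue near $b\gamma^2[s^2-(s-n)^2]$,
with positive real part. Setting $\lambda=\Lambda z$ and eliminating $v$ gives
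\[
\big[z-D+Q(\Lambda z-L)^{-1}B\big]h=0 .
\]
Near that eigenvalue the last operator is $O(1/\Lambda)$, so the instability
persists for large $\Lambda$.

If $d/b>0$ and $G_n<C_n$, we work in the symmetry class of the solution and
eliminate $h$ instead:
\[
\big[\lambda-L-B(D-\lambda/\Lambda)^{-1}Q\big]v=0 .
\]
As $\Lambda\to\infty$ this family tends to $\lambda-L-BK$, locally uniformly in
$\lambda$. As $\delta\to0$, the operator $L+BK$ tends to the self-adjoint operator
with form $-\ip{\cA_0r}r-\|j/R_0\|^2$, whose essential spectrum lies in
$(-\infty,0]$. Take an even $r$ with $\ip{\cA_0r}r<0$. Take $\phi$ odd with
$\phi_y=-pr$, and cut it off over a distance $X$. Then $\|j\|^2\to0$ as
$X\to\infty$, so the form takes positive values. The limiting operator thus has
an isolated positive eigenvalue, which persists. This proves (C).

It remains to show that the condition $G_n>C_n$ can be met. For $d=b$, that is
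$s=1$, it can be evaluated exactly. Here $f_0^2=\gamma S/2$ with
$S=\sech^2\gamma x$. In terms of $\rho=R^2$ and $U=\delta|f|^2$, the first of
Eqs.~(\ref{prof}) implies
\[
\rho'''+4\rho'-6\rho\rho'+4U\rho'+2U'\rho=0 .
\]
Put $\rho=R_0^2+\delta\gamma\rho_1/2+O(\delta^2)$ and integrate once. Then
\[
\rho_1''+\gamma^2(12S-4)\rho_1=6\gamma^2S^2-2(1-q^2)S,
\]
whose even decaying solution is
\[
\rho_1=S-\frac{1-q^2}{2\gamma^2}\Big(S+\frac x2S'\Big).
\]
Now $G_0=-d_r(\gamma/2)^2\int S\rho_1$ and $C_0=c_r(\gamma/2)^2\int S^2$. Since
$\int S(S+xS'/2)=\frac34\int S^2$, we find
\begin{equation}\label{s1}
\frac{G_0}{C_0}=\frac{d_r}{c_r}\,\frac{9q^2-1}{4(1-3q^2)} .
\end{equation}
The stable wave numbers are therefore
\begin{equation}\label{window}
\frac{d_r+4c_r}{9d_r+12c_r}<q^2<\frac13 .
\end{equation}
This window is nonempty however weak the coupling is. For $b=c=d=1$ it is
$5/21<q^2<1/3$.

In the harmonic oscillator limit we use the Green's function of $A_0$. Let $Y_0$
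solve $A_0Y_0=0$ with $Y_0(0)=1$ and $Y_0'(0)=0$. On even functions, $A_0^{-1}$ has
the kernel
\[
-\frac{Y_0(x_<)R_0'(x_>)}{2R_0''(0)},\qquad
x_<=\min(|x|,|x'|),\quad x_>=\max(|x|,|x'|).
\]
Since $Y_0=O(e^{2\gamma x})$ and $R_0'=O(xe^{-2\gamma x})$ for $x>0$, this kernel
is $O(x_>)$ everywhere. Near the origin it equals $-\frac12x_>(1+O(x_>^2))$. We
also have $x_>=\frac12(|x-x'|+|x+x'|)$ and $R_0(0)^2=2q^2$. Dominated convergence
and (\ref{herm}) therefore give, as $s\to\infty$,
\[
G_n\sim2d_rq^2\ell\iint|y-y'|\,\psi_n^2(y)\psi_n^2(y')\,dy\,dy',\qquad
C_n\sim\frac{c_r}\ell\int\psi_n^4 .
\]
For $n=0$ the two integrals are $\sqrt{2/\pi}$ and $1/\sqrt{2\pi}$. For $n=1$ they
are $7/4$ and $3/4$ times these values. In the coefficients of Eq.~(\ref{orig}),
\begin{equation}\label{limit}
\frac{G_0}{C_0}\sim\frac{8q^2}{(1-3q^2)\,s}\,
\frac{|d_t|\re d_h}{c_t\re c_h},\qquad
\frac{G_1}{C_1}\sim\frac73\,\frac{G_0}{C_0}.
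\end{equation}
Given any tolerance, we may thus choose $s$ large, then $c_r/d_r$ small, then
$\delta$ small and $\Lambda$ large. This yields an open set of coefficients with a
stable localized oscillation whose rescaled profile is Gaussian to within that
tolerance. The same construction with $n=1$ gives a state close to
$ye^{-y^2/2}$ that is stable within its symmetry class.

The oscillator states proposed in [7] therefore exist at every order, once the
Turing amplitude is allowed to form the trap. Neither ingredient of the stable
structure survives alone. The dip is a saddle without the oscillation, and the
oscillation is damped on uniform rolls. The structure is not a droplet of a
competing phase either, since the pure Hopf state is unstable to $T$ and the
inequality $a_r<d_r(1-q^2)$ excludes a uniform mixed state of wave number $q$. By
(\ref{branch}), the stable solutions lie below the linear threshold of the dip,
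although both primary bifurcations are supercritical. Our results concern the
amplitude equations with $d_t<0$, and we have not estimated $\Lambda_0$. It remains
open whether the stable structure survives in a given reaction-diffusion model,
and whether an excited state can become stable to all perturbations at finite
amplitude.

\end{document}
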